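\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
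\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Square-zero Dehn twists and the Johnson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study representations of the mapping class group in which the Dehn twist $T$ about a nonseparating curve satisfies $(T-1)^2=0$. Brevidelli asked when the relation $(T-1)^k=0$ defines a finite-dimensional quotient of the group algebra, and which mapping classes become trivial in that quotient. We treat the case $k=2$. For a surface of any genus with at most one boundary component, the quotient is finite-dimensional, and its simple modules are the trivial and the fundamental representations of the symplectic group. For a closed surface of genus at least $3$, the mapping classes that become trivial are exactly those in the Johnson kernel, and the quotient is an explicit truncation of an enveloping algebra.
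\end{abstract}

\maketitle

\section{Introduction}

The mapping class group of a closed, oriented surface is generated by Dehn twists about nonseparating curves, and these twists form a single conjugacy class. Each of them acts on first homology as a transvection. It therefore satisfies $(T-1)^2=0$ on homology, and in fact on every exterior power of homology.

The braid group is also generated by one conjugacy class. A quadratic relation on that class collapses the group algebra to the finite-dimensional Iwahori--Hecke algebra. For a compact, oriented surface $S$, Brevidelli \cite[Question 1]{Brevidelli} considers the quotient of $\CC[\Mod(S)]$ by the relations $(T_a-1)^k=0$, for all nonseparating curves $a$, and asks:
\begin{enumerate}
\item For which $k$ is this algebra finite-dimensional?
\item What is the kernel of the map from $\Mod(S)$ to its group of units?
\end{enumerate}
This paper is about the first nontrivial case, $k=2$. We do not address $k\geq 3$. Set
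\[
\cA(S)=\CC[\Mod(S)]\big/\big((T_a-1)^2 : a\subset S \text{ nonseparating}\big).
\]

The questions come from the study of low-dimensional representations. Franks and Handel \cite{FH} and Korkmaz \cite{Korkmaz} showed that in genus $g\geq3$ every representation of dimension less than $2g$ is trivial. For $g\geq 4$, Kaufmann, Salter, Zhang and Zhong \cite{KSZZ} classified the representations of dimension at most $3g-3$, and Brevidelli \cite{Brevidelli} reached $4g-4$. To do so he analyzed the stronger relation $(T_a-1)(T_b-1)=0$, imposed for all pairs of disjoint or equal nonseparating curves. For a closed surface of genus $g\geq 3$, he showed that this relation defines an algebra of dimension $4g^2+1$, and that the corresponding kernel is the Torelli group.

Let $\Sigma_g$ be the closed surface of genus $g$, and let $\Sigma_{g,1}$ be the surface of genus $g$ with one boundary component. Let $V_0$ be the trivial representation of $\Sp_{2g}(\CC)$, and let $V_1,\dots,V_g$ be the fundamental representations. Our main result is the following.

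\begin{theorem}\label{thrm:main}
Let $g\geq 1$ and let $\Sigma$ be $\Sigma_g$ or $\Sigma_{g,1}$. Then $\cA(\Sigma)$ is finite-dimensional, and its simple modules are exactly $V_0,V_1,\dots,V_g$.
\end{theorem}

In particular, the Torelli group acts unipotently in every representation with $(T_a-1)^2=0$, with no assumption on the dimension. Since $\dim V_g\geq 2^g$, the algebra $\cA(\Sigma)$ is exponentially larger than the one computed in \cite{Brevidelli}.

For $g\leq 3$, finite-dimensionality can be read off from the theory of Hecke algebras, because the Humphries generators form a Dynkin diagram of type $A_2$, $A_5$ or $E_7$. For $g\geq4$ the corresponding Coxeter group is infinite, and the braid relations alone do not suffice.

\subsection{The Johnson kernel}

Our second result answers question (2) for closed surfaces and identifies the algebra. The \emph{Johnson kernel} $\cK_g\subset\Mod(\Sigma_g)$ is the subgroup generated by twists about separating curves. Let
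\[
\fg=\fsp_{2g}(\CC)\ltimes V_3,
\]
where $V_3$ is an abelian ideal, and let $e\in\fsp_{2g}(\CC)$ be a long root vector.

\begin{theorem}\label{thrm:kernel}
Let $g\geq 3$. The kernel of $\Mod(\Sigma_g)\to\cA(\Sigma_g)^\times$ is $\cK_g$. Moreover,
\[
\cA(\Sigma_g)\cong U(\fg)/(e^2).
\]
\end{theorem}

Thus a quadratic relation on the nonseparating twists of a closed surface forces every separating twist to act trivially. For $\Sigma_{g,1}$, Theorem \ref{thrm:main} shows that the kernel contains a term of the lower central series of the Torelli group. We do not determine that kernel exactly.

\subsection{Outline}

Cutting $\Sigma_{g,1}$ along $g$ curves leaves a planar surface. In Section \ref{sec:relations} we show that the mapping class group of this planar surface acts unipotently. The reason is that, on a suitable vector, the lantern relation makes the point-pushing generators behave like the generators of an exterior algebra.

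In Section \ref{sec:finite} we glue the curves back one at a time. A variant of Lickorish's reduction of intersection numbers \cite{Lickorish} shows that each step involves only finitely many double cosets. This gives finite-dimensionality.

The planar result also provides every nonzero module with a vector fixed by the stabilizer of a system of curves. In Section \ref{sec:simple} we take a smallest such system, with $j$ curves, and show that the vector generates $V_j$. These three sections are elementary. Section \ref{sec:kernel} uses the work of Johnson and Hain to prove Theorem \ref{thrm:kernel}.

\section{Mapping class groups and the Johnson homomorphism}

Throughout, $S$ is a compact, connected, oriented surface, and $\widehat S$ is the closed surface obtained by capping its boundary with disks. Mapping classes fix the boundary pointwise. Curves are simple and closed. We write
\[
x_c=T_c-1 .
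\]
If $c$ is nonseparating, then $T_c^{\pm1}=1\pm x_c$ in $\cA(S)$. We refer to \cite{FM} for standard facts about mapping class groups.

\subsection{Systems of curves}

\begin{definition}
A \emph{$j$-system} in $S$ is an ordered $j$-tuple $\Gamma$ of disjoint, oriented curves with connected complement, up to isotopy. We write $S_\Gamma$ for $S$ cut along $\Gamma$, and $G_\Gamma$ for the stabilizer of $\Gamma$ in $\Mod(S)$.
\end{definition}

By the change of coordinates principle, $\Mod(S)$ acts transitively on $j$-systems. The group $G_\Gamma$ is the image of $\Mod(S_\Gamma)$. A nonseparating curve in $S_\Gamma$ is nonseparating in $S$, so there is an algebra homomorphism $\cA(S_\Gamma)\to\cA(S)$.

We use the following form of the Humphries generating set.

\begin{proposition}[{\cite[Section 4.4]{FM}, \cite{LP}}]\label{prop:generators}
If $S$ has positive genus, then $\Mod(S)$ is generated by the boundary twists and the twists about nonseparating curves $c_1,\dots,c_r$ with the following properties.
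\begin{enumerate}
\item Any two of the curves are disjoint or meet once.
\item The curve $c_1$ meets $c_2$ once and is disjoint from $c_3,\dots,c_r$.
\end{enumerate}
\end{proposition}

Consequently, if an oriented curve $a$ meets $b$ once, then $G_a$ and $T_b$ generate $\Mod(S)$.

\subsection{Fundamental representations}

Suppose that $S$ has genus $h$, and let $H=H_1(\widehat S;\CC)$. For $u\in H$, define $e_u\in\fsp(H)$ by $e_u(w)=\langle u,w\rangle u$. We choose signs so that $T_a$ acts on $H$ as $1+e_{[a]}$. Under the identification $\fsp(H)=\Sym^2H$, the element $e_u$ corresponds to $u^2$.

On $\Lambda^jH$, the operator $e_u$ is a contraction followed by multiplication by $u$. Hence $e_u^2=0$ there, and $\Lambda^jH$ is an $\cA(S)$-module on which $x_a$ acts as $e_{[a]}$.

For $0\leq j\leq h$, let $V_j=V_j(S)$ be the kernel of the contraction $\Lambda^jH\to\Lambda^{j-2}H$. It is irreducible, and for $j\geq1$ its highest weight is the fundamental weight $\varpi_j$. We have $\Lambda^jH=V_j\oplus(\omega\wedge\Lambda^{j-2}H)$, where $\omega\in\Lambda^2H$ is the symplectic element. Since $\Mod(S)$ has Zariski dense image in $\Sp(H)$, the $V_j$ are pairwise nonisomorphic simple $\cA(S)$-modules.

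\begin{lemma}\label{lemma:Vj}
Let $1\leq j\leq h$, and let $\Gamma=(a_1,\dots,a_j)$ be a $j$-system. The vector $[a_1]\wedge\dots\wedge[a_j]\in V_j$ is fixed by $G_\Gamma$. No nonzero vector of $V_j$ is fixed by the stabilizer of a $(j-1)$-system.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, extend $\Gamma$ to a geometric symplectic basis $\{a_i,b_i\}$. Let $L$ be the span of $[a_1],\dots,[a_{j-1}]$, and let $H'$ be the span of the $[a_i]$ and $[b_i]$ with $i\geq j$. Then $L^\perp=L\oplus H'$.

The given basis vectors of $L^\perp$ and their pairwise sums are represented by curves disjoint from $a_1,\dots,a_{j-1}$. So a vector fixed by the stabilizer of $(a_1,\dots,a_{j-1})$ is killed by
\[
\Sym^2L^\perp=L\cdot L^\perp\oplus\fsp(H').
\]
The first summand is the nilradical of the parabolic subalgebra preserving $L$. Its invariants in $V_j$ form the irreducible module for the Levi factor that is generated by the highest weight vector, namely $[a_1]\wedge\dots\wedge[a_{j-1}]\wedge H'$. This space has no nonzero $\fsp(H')$-invariants.
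\end{proof}

\subsection{Johnson homomorphism}

Let $g\geq3$, let $\cI_g\subset\Mod(\Sigma_g)$ be the Torelli group, and let $H_\ZZ=H_1(\Sigma_g;\ZZ)$. The Johnson homomorphism
\[
\tau\colon\cI_g\to\Lambda^3H_\ZZ/H_\ZZ
\]
takes values in a lattice in $V_3$, and its kernel is $\cK_g$ \cite{Johnson1,Johnson2}.

We need the first two layers of the relative completion of $\Mod(\Sigma_g)$, which were determined by Hain. For a Lie algebra $\fu$, let $\fu=\fu^{(1)}\supset\fu^{(2)}\supset\cdots$ be the lower central series. Let $W$ be the irreducible representation of $\Sp_{2g}(\CC)$ with highest weight $2\varpi_2$.

\begin{theorem}[\cite{Hain1,Hain2}]\label{thrm:Hain}
Let $g\geq3$. There is a proalgebraic group $\cG$, which is an extension of $\Sp_{2g}(\CC)$ by a prounipotent group $\cU$ with Lie algebra $\fu$, and a Zariski dense homomorphism $\Mod(\Sigma_g)\to\cG$ lifting the symplectic representation, with the following properties.
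\begin{enumerate}
\item Every Zariski dense lift of the symplectic representation to an algebraic extension of $\Sp_{2g}(\CC)$ by a unipotent group factors through $\cG$.
\item $\fu/\fu^{(2)}\cong V_3$, and the induced map $\cI_g\to V_3$ is $\tau$.
\item $\fu^{(2)}/\fu^{(3)}\cong W$.
\end{enumerate}
\end{theorem}

By (2), the logarithm of a separating twist lies in $\fu^{(2)}$. If the curve bounds a one-holed torus, then the class of this logarithm in $W$ is nonzero. Indeed, the second Johnson homomorphism factors through $\fu^{(2)}/\fu^{(3)}$, and it does not vanish on such a twist \cite{Morita,Hain2}.

\section{Relations among square-zero twists}\label{sec:relations}

\subsection{One-holed tori}

Let $a$ and $b$ be curves in $S$ that meet once, and let $d$ be the boundary of a regular neighborhood of $a\cup b$. The element $T_aT_bT_a$ takes $a$ to $b$, up to orientation. Its square $\iota=(T_aT_b)^3$ commutes with $T_a$ and $T_b$ and reverses the orientations of $a$ and $b$. The chain relation says that $\iota^2=T_d$.

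The next lemma is a computation in the Hecke algebra of the $3$-strand braid group at $q=-1$.

\begin{lemma}\label{lemma:torus}
In $\cA(S)$, set $x=x_a$, $y=x_b$, $s=x+xyx$ and $\epsilon=-xy-yx$.
\begin{enumerate}
\item The element $s$ is annihilated on both sides by $x$ and by $y$, and $s^2=0$.
\item The element $\epsilon$ is an idempotent that commutes with $x$ and $y$, and $(1-\epsilon)x=(1-\epsilon)y=s$.
\item $T_aT_bT_a\,\epsilon=(x+y)\epsilon$, \ $\iota=1-2\epsilon+6s$, \ and \ $T_d=1+12s$.
\end{enumerate}
In particular, $(T_d-1)^2=0$.
\end{lemma}

\begin{proof}
Expanding the braid relation with $x^2=y^2=0$ gives $x+xyx=y+yxy$. The two expressions for $s$ give (1).

Next, $(xy)^2=(s-x)y=-xy$, and similarly $(yx)^2=-yx$. Both products of $xy$ with $yx$ vanish, so $\epsilon^2=\epsilon$. We also have $\epsilon x=x\epsilon=-xyx=x-s$, and likewise for $y$. This proves (2).

Finally, $T_aT_bT_a=1+x+y-\epsilon+s$. Multiplying by $\epsilon$ gives $(x+y)\epsilon$, whose square is $-\epsilon$. Multiplying by $1-\epsilon$ gives $1-\epsilon+3s$, whose square is $1-\epsilon+6s$. Adding the two squares gives $\iota$, and squaring again gives $T_d$.
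\end{proof}

\subsection{Planar surfaces}

The lantern relation enters through the following identity.

\begin{lemma}\label{lemma:anticommute}
Let $X=1+\xi$, $Y=1+\eta$ and $Z$ be operators with $\xi^2=\eta^2=(Z-1)^2=0$. Suppose that $Z$ commutes with $X$ and $Y$. If $XYu=Zu$, then $(\xi\eta+\eta\xi)u=0$.
\end{lemma}

\begin{proof}
Since $Z$ commutes with $XY$, we also have $(XY)^{-1}u=Z^{-1}u$. Now use the identities $XY+(XY)^{-1}=2+\xi\eta+\eta\xi$ and $Z+Z^{-1}=2$.
\end{proof}

\begin{proposition}\label{prop:planar}
Let $D$ be a disk with holes. Let $R$ be the quotient of $\CC[\Mod(D)]$ by the relations $(T_c-1)^2=0$, for all curves $c$ that enclose at most three holes. Then the augmentation ideal of $R$ is nilpotent.
\end{proposition}

\begin{proof}
Capping the holes with punctured disks maps $\Mod(D)$ onto a pure braid group. The kernel is generated by the twists about the holes. These twists are central, so the corresponding elements $x_c$ generate a nilpotent ideal of $R$. It therefore suffices to treat the algebra $R_n$ obtained from the group algebra of the pure braid group $P_n$ by imposing $(T_c-1)^2=0$ for the curves that enclose two or three punctures.

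We use induction on $n$. The group $P_1$ is trivial, so assume the result for $R_n$ and consider $R_{n+1}$.

As in \cite{MM}, place the punctures $p_1,\dots,p_{n+1}$, in this order, at the vertices of a convex polygon. Let $A_{ij}$ be the twist about the boundary of a regular neighborhood of the segment $p_ip_j$. Set $X_i=A_{i,n+1}$ and $\xi_i=X_i-1$, so that $\xi_i^2=0$. We have $P_{n+1}=F\rtimes P_n$, where $F$ is generated by $X_1,\dots,X_n$ and $P_n$ is supported near the convex hull of $p_1,\dots,p_n$. For $1\leq i<j\leq n$, the following hold.
\begin{enumerate}
\item[(a)] $A_{ij}$ commutes with $X_k$ if $k<i$ or $k>j$, because the segments are disjoint.
\item[(b)] Let $Z$ be the twist about the boundary of a regular neighborhood of the triangle $p_ip_jp_{n+1}$. It commutes with $X_i$, $X_j$ and $A_{ij}$. By the lantern relation, it equals $X_iX_jA_{ij}$ or $X_jX_iA_{ij}$.
\end{enumerate}
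By (b) and Lemma \ref{lemma:anticommute}, in any $R_{n+1}$-module we have
\begin{equation}\label{eq:anti}
\xi_i\xi_ju=-\xi_j\xi_iu\qquad\text{whenever } A_{ij}u=u .
\end{equation}

Let $\fb$ and $\ff$ be the images in $R_{n+1}$ of the augmentation ideals of $\CC[P_n]$ and $\CC[F]$. By induction, $\fb$ is nilpotent. The subspace $\ff$ is spanned by the nonempty monomials in the $\xi_i$. Consider the left module $E=R_{n+1}/R_{n+1}\fb$, and let $v$ be the class of $1$. Then $v$ is fixed by $P_n$, and $E=\CC[F]v$.

We claim that for each $I\subset\{1,\dots,n\}$, the vector
\[
v_I=\Big(\prod_{i\in I}\xi_i\Big)v
\]
is independent, up to sign, of the order of the factors. By induction on $|I|$, it depends up to sign only on the leftmost factor. Let $i<j$ be consecutive elements of $I$. By (a), the vector $v_{I\smallsetminus\{i,j\}}$ is fixed by $A_{ij}$. By \eqref{eq:anti}, putting $\xi_i$ on the left therefore gives the same result, up to sign, as putting $\xi_j$ on the left. This proves the claim.

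It follows that $\xi_kv_I=\pm v_{I\cup\{k\}}$ for $k\notin I$. It also follows that $\xi_kv_I=0$ for $k\in I$, since we may begin $v_I$ with $\xi_k$. Hence the $v_I$ span $E$, and $\ff^{\,n+1}E=0$. In other words, $\ff^{\,n+1}R_{n+1}\subset R_{n+1}\fb$. Iterating, we find
\[
\ff^{\,m(n+1)}R_{n+1}\subset R_{n+1}\fb^m=0
\]
for large $m$.

Since $F$ is normal, $J=\ff R_{n+1}$ is a two-sided ideal and $J^m=\ff^{\,m}R_{n+1}$. So $J$ is nilpotent. The augmentation ideal of $R_{n+1}/J$ is the image of $\fb$, which is nilpotent as well. This completes the induction.
\end{proof}

\begin{corollary}\label{cor:planar}
Let $\Gamma$ be a $g$-system in $\Sigma_{g,1}$. The span of $G_\Gamma$ in $\cA(\Sigma_{g,1})$ is finite-dimensional. Every nonzero $\cA(\Sigma_{g,1})$-module contains a nonzero vector fixed by $G_\Gamma$.
\end{corollary}

\begin{proof}
The cut surface is a disk with $2g$ holes, two for each curve of $\Gamma$. A curve in this disk that encloses exactly one hole of some pair is nonseparating in $\Sigma_{g,1}$. This covers every essential curve that encloses at most three holes, except for those that enclose exactly one pair. The exceptional curves bound one-holed tori, so Lemma \ref{lemma:torus} applies to them.

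Thus the span of $G_\Gamma$ is a quotient of the algebra in Proposition \ref{prop:planar}. It is finitely generated and its augmentation ideal is nilpotent, which gives both statements.
\end{proof}

\section{Intersection numbers and finiteness}\label{sec:finite}

Throughout this section, $a$ is a nonseparating curve in $S$.

\subsection{Surgery along an arc}

Let $\gamma$ be a curve. A \emph{bridge} for $\gamma$ is an embedded arc $\delta$ that meets $\gamma$ only at its two distinct endpoints, leaving $\gamma$ on one side and returning on the other. The endpoints divide $\gamma$ into arcs $\gamma_1$ and $\gamma_2$. A bridge determines two new curves:
\begin{enumerate}
\item the curve $\gamma'=\gamma_2\cup\delta$, and
\item the curve $\gamma^*$ obtained by opening $\gamma$ at the endpoints of $\delta$ and inserting two parallel copies of $\delta$.
\end{enumerate}
Because the ends of $\delta$ lie on opposite sides of $\gamma$, the curve $\gamma^*$ is connected. It can be oriented so that it follows $\gamma_1$ forwards and $\gamma_2$ backwards.

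\begin{lemma}\label{lemma:bridge}
Let $f\in\Mod(S)$, let $\gamma$ represent $f(a)$, and let $\delta$ be a bridge for $\gamma$. There are $f',f^*\in\Mod(S)$ with $f'(a)=\gamma'$ and $f^*(a)=\gamma^*$, as unoriented curves, such that
\[
f=2f'-f^*\qquad\text{in }\cA(S).
\]
\end{lemma}

\begin{proof}
A regular neighborhood $N$ of $\gamma\cup\delta$ is a one-holed torus. Let $m=\gamma_1\cup\delta$. With suitable orientations, $[m]$ and $[\gamma']$ form a basis of $H_1(N;\ZZ)$, and
\[
[\gamma]=[\gamma']+[m],\qquad[\gamma^*]=[\gamma']-[m].
\]
A nonseparating curve in $N$ is determined by its homology class. So one of the maps $T=T_m^{\pm1}$ satisfies $T(\gamma)=\gamma'$ and $T^2(\gamma)=\gamma^*$. The curve $m$ is nonseparating, so $1=2T-T^2$ in $\cA(S)$. Take $f'=Tf$ and $f^*=T^2f$.
\end{proof}

\subsection{Double cosets}

\begin{proposition}\label{prop:reduce}
The algebra $\cA(S)$ is spanned by the mapping classes $f$ for which the geometric intersection number $i(a,f(a))$ is at most $2$.
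\end{proposition}

\begin{proof}
Suppose that $f(a)$ is represented by a curve $\gamma$ that meets $a$ transversely in $n\geq3$ points. By induction, it suffices to write $f$ as a linear combination of classes for which this number is smaller. Orient $a$ and $\gamma$.

\emph{Case 1: two intersection points $P$ and $Q$ that are consecutive along $a$ have the same sign.} Push the arc of $a$ between them slightly off $a$, in the direction of $\gamma$. The result is a bridge $\delta$ disjoint from $a$, with endpoints just after $P$ and $Q$ on $\gamma$.

Each of $\gamma_1$ and $\gamma_2$ contains one of $P$ and $Q$, so $\gamma'$ meets $a$ in fewer than $n$ points. The curve $\gamma^*$ meets $a$ in $n$ points, but the copy of $\delta$ nearer to $a$ creates a bigon with vertices $P$ and $Q$. Removing it leaves $n-2$ points. Now apply Lemma \ref{lemma:bridge}.

\emph{Case 2: the signs alternate along $a$.} Call the components of $\gamma\smallsetminus a$ \emph{edges}. We first find a bridge that is disjoint from $a$ and has its endpoints on different edges.

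Cut $S$ along $\gamma$. The result is connected, and it has two new boundary circles $\gamma_L$ and $\gamma_R$. The curve $a$ becomes a family of disjoint arcs. Since the signs alternate, each arc has both ends on $\gamma_L$ or both ends on $\gamma_R$. Let $Y_L$ be the union of $\gamma_L$ and the arcs that end on it, and define $Y_R$ in the same way. These two sets are disjoint, so there is a path from $Y_L$ to $Y_R$ whose interior avoids both.

Cut further along the arcs. The component that contains this path has one boundary circle lying over $Y_L$ and another lying over $Y_R$. Each of the two circles alternates between edges and arcs of $a$. Suppose that we cannot choose an edge on the first circle and a different edge on the second. Then each circle consists of the same edge together with a single arc of $a$ joining its endpoints. These two arcs are distinct, so they make up all of $a$, and $n=2$. This is a contradiction. We may therefore join two different edges by an arc in this component, and that arc is the required bridge.

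For this bridge, both $\gamma_1$ and $\gamma_2$ meet $a$. So $\gamma'$ meets $a$ in fewer than $n$ points. The curve $\gamma^*$ meets $a$ in the same $n$ points as $\gamma$, but the signs of the points on $\gamma_2$ are reversed. Some point of $\gamma_1$ is adjacent along $a$ to a point of $\gamma_2$, and these two points now have the same sign. Apply Lemma \ref{lemma:bridge}, and then apply Case 1 to $f^*$.
\end{proof}

\begin{theorem}\label{thrm:finite}
For every $g\geq1$, the algebras $\cA(\Sigma_{g,1})$ and $\cA(\Sigma_g)$ are finite-dimensional.
\end{theorem}

\begin{proof}
Fix a $g$-system $(a_1,\dots,a_g)$ in $\Sigma_{g,1}$. Let $\Gamma_j=(a_1,\dots,a_j)$, and let $\cA_j$ be the span of $G_{\Gamma_j}$ in $\cA(\Sigma_{g,1})$. By Corollary \ref{cor:planar}, $\cA_g$ is finite-dimensional.

Let $j<g$. Let $S$ be $\Sigma_{g,1}$ cut along $\Gamma_j$, and let $a=a_{j+1}$. By the change of coordinates principle, the oriented curves in $S$ that meet $a$ at most twice form finitely many orbits under the stabilizer of $a$. Hence the classes $f\in\Mod(S)$ with $i(a,f(a))\leq2$ lie in finitely many double cosets of this stabilizer. Since $\cA_j$ is the image of $\cA(S)$, Proposition \ref{prop:reduce} gives
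\[
\cA_j=\cA_{j+1}f_1\cA_{j+1}+\dots+\cA_{j+1}f_r\cA_{j+1}
\]
for finitely many classes $f_i$. By downward induction, $\cA_0=\cA(\Sigma_{g,1})$ is finite-dimensional. Capping the boundary exhibits $\cA(\Sigma_g)$ as a quotient of $\cA(\Sigma_{g,1})$.
\end{proof}

\begin{remark}
No step of this proof uses division. It therefore shows that the quotient of $\ZZ[\Mod(\Sigma_{g,1})]$ by the same relations is a finitely generated abelian group. Reducing mod $2$ shows that the squares of the nonseparating twists generate a subgroup of finite index, in agreement with a theorem of Humphries \cite{Humphries}.
\end{remark}

\section{Simple modules}\label{sec:simple}

The classification of simple modules is an induction that cuts along curves, so we state it for surfaces with any number of boundary components.

\begin{proposition}\label{prop:standard}
Let $\Gamma=(a_1,\dots,a_j)$ be a $j$-system in $S$, where $j\geq0$. Let $M$ be an $\cA(S)$-module generated by a nonzero vector $v$ that is fixed by $G_\Gamma$. If $j\geq1$, assume that no nonzero vector of $M$ is fixed by the stabilizer of a $(j-1)$-system. Then there is an isomorphism $M\to V_j(S)$ that takes $v$ to $[a_1]\wedge\dots\wedge[a_j]$.
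\end{proposition}

We first fix some notation. For a $j$-system $\Gamma'=f(\Gamma)$, set
\[
v(\Gamma')=fv .
\]
This is well defined because $G_\Gamma$ fixes $v$. If $j\geq 1$ and $c$ is a nonseparating curve, let $L_c$ be the span of the vectors $v(\Gamma')$ for which the first curve of $\Gamma'$ is $c$, with either orientation. The boundary twists are central and fix $v$, so they act trivially on $M$.

\begin{proof}
The case $j=0$ is trivial. For $j\geq1$ we argue by induction on $j$, for all surfaces at once. Along with the proposition, we prove that
\begin{equation}\label{eq:image}
x_cM=L_c\qquad\text{for every nonseparating curve }c .
\end{equation}

\emph{Step 1: replacing one curve.} Let $(a,\Delta)$ be a $j$-system, and let $b$ be a curve that meets $a$ once and is disjoint from $\Delta$. We claim that
\begin{equation}\label{eq:replace}
v(-a,\Delta)=-v(a,\Delta),\qquad x_b\,v(a,\Delta)=\pm v(b,\Delta).
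\end{equation}
Write $u=v(a,\Delta)$, and use the notation of Lemma \ref{lemma:torus}. Since $xu=0$, we have $su=(1+xy)xu=0$. Hence
\[
w=\tfrac12(u+\iota u)=(1-\epsilon)u .
\]
The element $\iota$ fixes $\Delta$ and reverses $a$, so it normalizes $G_{(a,\Delta)}$. This group therefore fixes $w$. Moreover $yw=su=0$, so $T_b$ fixes $w$ as well. By Proposition \ref{prop:generators}, applied to $S_\Delta$, the vector $w$ is fixed by $G_\Delta$. Thus $w=0$. It follows that $\iota u=-u$ and $u=\epsilon u$, and then $T_aT_bT_au=(x+y)u=yu$. This proves \eqref{eq:replace}.

By the first equation in \eqref{eq:replace}, $L_c$ is generated as a $\Mod(S_c)$-module by any one vector $v(c,\Delta)$. This vector satisfies the hypotheses of the proposition for $S_c$ and $j-1$. By induction,
\begin{equation}\label{eq:Lc}
L_c\cong V_{j-1}(S_c).
\end{equation}

\emph{Step 2: reordering the curves.} Suppose that $j\geq2$. We claim that $v(\Gamma')$ changes sign when the first two curves of $\Gamma'$ are exchanged.

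Fix all of the curves but one, and cut along them. The case $j=1$ of the proposition applies to the cut surface. It shows that $v(\Gamma')$ depends linearly on the homology class of the remaining curve in the cut and capped surface. Now let $c_1$ and $c_2$ be the first two curves. Let $c_3$ be a band sum of parallel copies of them, disjoint from $\Gamma'$, with $[c_3]=[c_1]+[c_2]$. Omitting the other curves from the notation, we get
\[
v(c_1,c_2)=v(c_3,c_2)=v(c_3,-c_1)=v(c_2,-c_1)=-v(c_2,c_1).
\]

\emph{Step 3: curves that meet at most once.} Let $b$ and $c$ be nonseparating curves. We claim that $x_bL_c=L_b$ if they meet once, and that $x_bL_c\subset L_b$ if they are disjoint or equal.

Suppose that they meet once, and let $N$ be a regular neighborhood of $b\cup c$. Choose a $(j-1)$-system $\Delta$ in $S\smallsetminus N$. By \eqref{eq:Lc}, the group $\Mod(S\smallsetminus N)$ acts irreducibly on $L_b$ and on $L_c$. It commutes with $x_b$, and $x_bv(c,\Delta)=\pm v(b,\Delta)$ by \eqref{eq:replace}. Hence $x_bL_c=L_b$.

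Suppose that they are disjoint or equal, and regard $b$ as a curve in $S_c$. If $j=1$, or if $b$ separates $S_c$, then $x_bL_c=0$ by \eqref{eq:Lc}. Otherwise, apply \eqref{eq:image} for $j-1$ to the $\Mod(S_c)$-module $L_c$. It shows that $x_bL_c$ is spanned by vectors of the form $v(c,b,\dots)$. These lie in $L_b$ by Step 2.

\emph{Step 4: proof of \eqref{eq:image}.} Let $c_1,\dots,c_r$ be the curves of Proposition \ref{prop:generators}. By Step 3, the subspace $L_{c_1}+\dots+L_{c_r}$ is preserved by every $T_{c_i}^{\pm1}$, so it is a submodule. It contains a translate of $v$, so it equals $M$. Applying Step 3 again gives $x_{c_1}M=L_{c_1}$. All nonseparating curves are equivalent, so \eqref{eq:image} follows.

\emph{Step 5: the isomorphism.} Let $M'\subset M\oplus V_j$ be the submodule generated by $(v,[a_1]\wedge\dots\wedge[a_j])$. By Lemma \ref{lemma:Vj}, it satisfies the hypotheses of the proposition, so Steps 1--4 apply to it. By \eqref{eq:image} and \eqref{eq:Lc}, $x_cM'$ is a simple $\Mod(S_c)$-module for every nonseparating $c$.

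Both projections, to $M$ and to $V_j$, are surjective on $M'$. Since $x_cM$ and $x_cV_j$ are nonzero, both projections are injective on $x_cM'$. Let $K$ be the kernel of either one. Then $x_cK\subset K\cap x_cM'=0$ for every nonseparating $c$. So $\Mod(S)$ acts trivially on $K$, and $K=0$ by hypothesis. Thus $M'$ is the graph of the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:main}]
Finite-dimensionality is Theorem \ref{thrm:finite}. Let $M$ be a simple $\cA(\Sigma_{g,1})$-module. By Corollary \ref{cor:planar}, some nonzero vector of $M$ is fixed by the stabilizer of a $g$-system. Let $j$ be the least integer such that a nonzero vector $v$ is fixed by the stabilizer of a $j$-system. Then $v$ generates $M$, and $M\cong V_j$ by Proposition \ref{prop:standard}. The closed case follows, because $\cA(\Sigma_g)$ is a quotient of $\cA(\Sigma_{g,1})$ and each $V_j$ is a module over it.
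\end{proof}

\section{The Johnson kernel}\label{sec:kernel}

In this section $g\geq3$, $\cA=\cA(\Sigma_g)$ and $H=H_1(\Sigma_g;\CC)$. Fix curves $a$ and $b$ that meet once, and let $d$, $\iota$ and $s$ be as in Lemma \ref{lemma:torus}. The curve $d$ determines an orthogonal splitting $H=H_0\oplus H'$, where $H_0$ is spanned by $[a]$ and $[b]$. Write $\omega=\omega_0+\omega'$ accordingly.

\subsection{A vanishing lemma}

Let $V'_i$ denote the trivial and fundamental representations of $\Sp(H')$, with $V'_i=0$ for $i<0$ and for $i\geq g$. As a representation of $\Sp(H_0)\times\Sp(H')$,
\begin{equation}\label{eq:branch}
V_i=(H_0\otimes V'_{i-1})\oplus V'_i\oplus V'_{i-2}.
\end{equation}
The first two summands are embedded in the obvious way. The third is embedded by
\[
w\mapsto(\omega_0-\kappa\omega')\wedge w,\qquad \kappa=\frac1{g-i+1}.
\]
Indeed, all three subspaces are killed by the contraction, and their dimensions add up to $\dim V_i$.

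\begin{lemma}\label{lemma:vanish}
Let $\sigma\in\Hom(V_i,V_l)$ lie in the $W$-isotypic component for $\Sp(H)$. Suppose that $\sigma$ commutes with $\Sp(H')$ and is annihilated on both sides by $\fsp(H_0)$. Then $\sigma=0$.
\end{lemma}

\begin{proof}
All of the representations are self-dual. After transposing, we may assume that $l\geq i$. The map $\sigma$ vanishes on the first summand of \eqref{eq:branch}, and it takes values in $V'_l\oplus V'_{l-2}$. By Schur's lemma, it is zero unless $l=i$ or $l=i+2$.

The representation $\Lambda^2H=V_2\oplus V_0$ does not contain $W$. Therefore
\begin{equation}\label{eq:trace}
\tr(\phi\sigma)=0
\end{equation}
for every $\phi$ in the image of an equivariant linear map $\Lambda^2H\to\Hom(V_l,V_i)$.

Suppose that $l=i+2$. Then $\sigma$ vanishes on $V'_{i-2}$. On $V'_i$ it has the form $w\mapsto t(\omega_0-\kappa\omega')\wedge w$ for a scalar $t$, where $\kappa$ is the constant for $V_l$. Let $\phi\colon V_l\to V_i$ be contraction with $\omega_0$, normalized so that $\phi(\omega_0\wedge w)=w$ for $w\in\Lambda^iH'$. Then $\tr(\phi\sigma)=t\dim V'_i$, so $\sigma=0$ by \eqref{eq:trace}.

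Suppose that $l=i$. Then $\sigma$ acts by scalars on $V'_i$ and on $V'_{i-2}$. Identify $\Lambda^2H$ with the space of self-adjoint endomorphisms of $H$. Any such endomorphism acts on $\Lambda^iH$ as a derivation. Following it by the equivariant projection to $V_i$ gives an equivariant map $\Lambda^2H\to\End(V_i)$. Let $\phi$ be the image of the projection of $H$ onto $H_0$. Then $\phi$ vanishes on $V'_i$. Since
\[
(1+\kappa)\,\omega_0=(\omega_0-\kappa\omega')+\kappa\omega,
\]
it acts on $V'_{i-2}$ by the nonzero scalar $2/(1+\kappa)$. By \eqref{eq:trace}, $\sigma$ vanishes on $V'_{i-2}$. Applying \eqref{eq:trace} to the identity then shows that $\sigma$ vanishes on $V'_i$.
\end{proof}

\subsection{Separating twists}

Let $\cG_1=\cG/[\cU,\cU]$. By Theorem \ref{thrm:Hain} and the Levi decomposition, $\cG_1\cong V_3\rtimes\Sp_{2g}(\CC)$. Its Lie algebra is $\fg$. The kernel of $\Mod(\Sigma_g)\to\cG_1$ is $\ker\tau=\cK_g$.

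\begin{proposition}\label{prop:factor}
The map $\Mod(\Sigma_g)\to\cA^\times$ factors through an algebraic homomorphism $\cG_1\to\cA^\times$.
\end{proposition}

\begin{proof}
Let $\fr$ be the radical of $\cA$. By Theorem \ref{thrm:main}, $\fr$ is nilpotent and $\cA/\fr\cong\prod_j\End(V_j)$. The Zariski closure of the image of $\Mod(\Sigma_g)$ in $\cA^\times$ is therefore an extension of $\Sp_{2g}(\CC)$ by a unipotent subgroup of $1+\fr$. By Theorem \ref{thrm:Hain}, this closure is a quotient of $\cG$. Let $\fn\subset\fr$ be the image of $\fu$. We must show that $\fn^{(2)}=0$.

Suppose not. Since $\fn$ is nilpotent and $W$ is irreducible, the map $W\to\fn^{(2)}/\fn^{(3)}$ is an isomorphism. In particular, $\log T_d=12s$ has nonzero class in $\fn^{(2)}/\fn^{(3)}$.

Let $m$ be the largest integer such that $\fn^{(2)}\subset\fr^m$. Then $\fn^{(3)}\subset\fr^{m+1}$, and we obtain a nonzero map
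\[
W\cong\fn^{(2)}/\fn^{(3)}\longrightarrow\fr^m/\fr^{m+1}.
\]
It is equivariant for conjugation, and hence injective. The target is a bimodule over $\cA/\fr$, so it is a direct sum of bimodules of the form $\Hom(V_i,V_l)$. The image of $s$ has a nonzero component $\sigma$ in one of them, and $\sigma$ lies in the $W$-isotypic component.

The twist $T_d$ commutes with the mapping classes supported on the other side of $d$, so $\sigma$ commutes with $\Sp(H')$. By Lemma \ref{lemma:torus}, $\sigma$ is annihilated on both sides by $e_{[a]}$ and $e_{[b]}$, which generate $\fsp(H_0)$. This contradicts Lemma \ref{lemma:vanish}.
\end{proof}

\begin{lemma}\label{lemma:Levi}
The image of $T_a$ in $\cG_1$ is conjugate to $\exp(e)$.
\end{lemma}

\begin{proof}
Since $\iota^2=T_d\in\cK_g$, the image of $\iota$ in $\cG_1$ has order $2$. After conjugating by an element of $V_3$, we may assume that it lies in $\Sp_{2g}(\CC)$, where it acts as $-1$ on $H_0$ and as $1$ on $H'$.

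Write the images of $T_a$ and $T_b$ as $(u_a,t_a)$ and $(u_b,t_b)$. They commute with $\iota$, so $u_a$ and $u_b$ are fixed by $\iota$. By \eqref{eq:branch}, they are then fixed by all of $\Sp(H_0)$. Thus the $V_3$-coordinate is additive on the group generated by $T_a$ and $T_b$. The braid relation gives $u_a=u_b$, and $\iota=(T_aT_b)^3$ gives $6u_a=0$. So the image of $T_a$ is $t_a=\exp(e_{[a]})$, and $e_{[a]}$ is conjugate to $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:kernel}]
By Proposition \ref{prop:factor}, the kernel contains $\cK_g$. For the reverse inclusion, consider the representation $V_1\oplus E$ of $\cG_1$, where $E$ is the extension
\[
0\to V_3\to E\to\CC\to0
\]
given by the affine action on $V_3$. This representation is faithful, and $e^2$ acts on it as zero. By Lemma \ref{lemma:Levi}, it is an $\cA$-module. The kernel of $\Mod(\Sigma_g)$ on it is $\cK_g$, which proves the first statement.

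Now let $\cB=U(\fg)/(e^2)$. The ideal $(e^2)$ is invariant under the adjoint action of $\cG_1$, so every conjugate of $e$ has square zero in $\cB$. The logarithms in $\fg$ of the nonseparating twists are such conjugates, by Lemma \ref{lemma:Levi}. By Zariski density, their span is an ideal of $\fg$. This ideal surjects onto $\fsp_{2g}(\CC)$, so it contains $V_3$ and equals $\fg$. Hence $\fg$ has a basis of elements whose squares vanish in $\cB$. By the Poincar\'e--Birkhoff--Witt theorem, $\cB$ is finite-dimensional.

The group $\cG_1$ is simply connected, so the map $\fg\to\cB$ integrates to a homomorphism $\cG_1\to\cB^\times$. Each nonseparating twist maps to an element $1+e'$ with $(e')^2=0$. We obtain an algebra homomorphism $\cA\to\cB$.

Conversely, differentiating the homomorphism of Proposition \ref{prop:factor} gives a map $\fg\to\cA$. It sends $\log T_c$ to $x_c$ for each nonseparating $c$, so it induces an algebra homomorphism $\cB\to\cA$. The two homomorphisms exchange the generators $x_c$ of $\cA$ with the generators $\log T_c$ of $\cB$. They are therefore mutually inverse.
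\end{proof}

\end{document}
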